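\documentclass[11pt,reqno]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Gaussian multiplicative chaos without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that, over any reference measure of dimension at least $d$ and for all $\gamma<\sqrt{2d}$, mollified Gaussian multiplicative chaos converges to a nontrivial limit which is the same for every mollifier. Two regularisations are compared directly in $L^p$, for $p$ slightly above one, by means of the Cameron--Martin formula and H\"older's inequality. No good events, martingales or Gaussian comparison inequalities are used.
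\end{abstract}

\section{Introduction}

Given a logarithmically correlated Gaussian field $h$, a measure $\sigma$ and a number $\gamma>0$, the associated Gaussian multiplicative chaos is the random measure written formally as
\[
\mu(dx)=e^{\gamma h(x)-\frac{\gamma^2}{2}\var h(x)}\,\sigma(dx).
\]
The field has no point values, so one smooths it at scale $\eps$ and lets $\eps\to0$. It must then be shown that a limit exists, that no mass is lost, and that the choice of smoothing leaves no trace.

Kahane \cite{Kahane} constructed $\mu$ as a martingale limit when the covariance is of $\sigma$-positive type. Robert and Vargas \cite{RobertVargas} proved convergence in law of convolution approximations, and Duplantier and Sheffield \cite{DS} treated circle averages of the planar free field. Convergence in probability to a universal limit was proved in great generality by Shamov \cite{Shamov}. His approximation theorem takes uniform integrability as a hypothesis, which is then checked using Kahane's results. Junnila and Saksman \cite{JS} have another approach, which also reaches the critical case.

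The simplest complete proof we know of is Berestycki's \cite{B}; see \cite{Aru,BP} for expositions and \cite{Lacoin} for a variant which extends to complex parameters. It has three stages. Points where the field is too large are discarded, and what remains is bounded in $L^2$. The limit of this truncated second moment is then computed, which gives convergence. Finally, a martingale built from the Karhunen--Lo\`eve expansion shows that the limit is universal. More recently, for random Euler products, Gorodetsky and Wong \cite{GW1,GW2} have avoided truncation by studying damped second moments of the form $\E(|M-M'|^2e^{-LM})$, where $M$ is a reference approximation whose convergence is obtained separately.

\medskip
In this note we prove the main theorem of \cite{B}, under the same hypotheses, with the three stages replaced by one estimate: any two regularisations are close in $L^{1+s}$ when $s>0$ is small. Nothing is truncated or damped, no reference approximation is needed, and uniform integrability and uniqueness require no separate argument. The step which we believe to be new is Lemma \ref{L:compare}. The other ingredients are familiar; they are credited where they appear and proved here.

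\medskip\noindent\textbf{Assumptions:}
Let $D$ be a domain of $\R^k$, and let
\[
K(x,y)=-\log|x-y|+g(x,y)
\]
be a nonnegative definite kernel, with $g$ continuous on $\bar D\times\bar D$. The field $h$ is the centred Gaussian process with
\[
\cov\big((h,\rho),(h,\rho')\big)=\iint K(x,y)\,\rho(dx)\rho'(dy),
\]
indexed by the measures $\rho\ge0$ on $D$ with $\iint|K|\,d\rho\,d\rho<\infty$ and by their differences.

The reference measure $\sigma$ is a Radon measure on $\bar D$ such that, for some $d\in(0,k]$,
\begin{equation}\label{dim}
\iint|x-y|^{-a}\,\sigma(dx)\sigma(dy)<\infty\qquad\text{for every }a<d.
\end{equation}
The case $a=0$ shows that $\sigma$ is finite. Only its restriction to $D$ plays a role, and from now on $\sigma$ denotes that restriction.

A \emph{mollifier} is a probability measure $\theta$ on the closed unit ball of $\R^k$ satisfying
\begin{equation}\label{theta}
\sup_{|u|<5}\int\big|\log|u-v|\big|\,\theta(dv)<\infty.
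\end{equation}
Write $\theta_{x,\eps}$ for its image under $v\mapsto x+\eps v$, and define, on $D$,
\[
h_\eps(x)=(h,\theta_{x,\eps}|_D),\qquad
\mu_\eps(dx)=e^{\gamma h_\eps(x)-\frac{\gamma^2}{2}\var h_\eps(x)}\,\sigma(dx).
\]
As in \cite{B}, the definition of $\mu_\eps$ refers to a jointly measurable version of $h_\eps$. By Fubini's theorem, $\E\mu_\eps(S)=\sigma(S)$ for every Borel set $S\subset D$.

\begin{thm}\label{T:main}
Let $0<\gamma<\sqrt{2d}$. There is a random finite Borel measure $\mu$ on $D$, the same for all mollifiers $\theta$, such that as $\eps\to0$:
\begin{enumerate}
\item[(i)] for every Borel set $S\subset D$, $\mu_\eps(S)\to\mu(S)$ in $L^1(\P)$ and in probability, so that $\E\mu(S)=\sigma(S)$;
\item[(ii)] $\mu_\eps\to\mu$ in probability, in the topology of weak convergence of measures on $D$.
\end{enumerate}
If $S$ has compact closure in $D$, then the convergence in {\rm(i)} also holds in $L^p(\P)$ whenever $1<p<\min(2,2d/\gamma^2)$.
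\end{thm}

This is Theorem 1.1 of \cite{B}, together with a last assertion that the proof yields at no extra cost.

\section{Main idea}

We rely on the Cameron--Martin formula. If a variable $Z$ and a process $X$ are jointly Gaussian and centred, then
\begin{equation}\label{CM}
\E\big[e^{Z-\frac12\var Z}F(X)\big]=\E\big[F\big(X+\cov(Z,X(\cdot))\big)\big]
\end{equation}
for every measurable functional $F$ for which either side is defined.\footnote{We apply this to functions of integrals of jointly measurable processes. The joint law of such integrals is determined by the finite-dimensional distributions, as one sees by sampling independent points and using the law of large numbers.}

A classical use of this formula is to lower the order of a moment by one. Writing $\mu_\eps(S)^{1+s}$ as $\mu_\eps(S)\cdot\mu_\eps(S)^s$ and absorbing the first factor into a shift of the field, one finds
\begin{equation}\label{rooted}
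\E\big[\mu_\eps(S)^{1+s}\big]=\int_S\E\bigg[\Big(\int_Se^{\gamma^2\cov(h_\eps(x),h_\eps(y))}\mu_\eps(dy)\Big)^s\bigg]\sigma(dx).
\end{equation}
This is the method of the rooted, or Peyri\`ere, measure. It goes back to \cite{KP}; see \cite{HH} for its use in $L^p$ bounds for branching processes and \cite{DS,Shamov,Aru} for its role in Gaussian chaos. For $s<1$ the map $u\mapsto u^s$ is subadditive, so the scales $|x-y|\approx r$ can be treated one at a time. We shall see that scale $r$ contributes at most a positive power of $r$ as soon as $\gamma^2(1+s)<2d$.

Our observation is that the same computation applies to the \emph{difference} $Y$ of the masses given by two regularisations. We write $|Y|^{1+s}=Y\varphi(Y)$ with $\varphi(u)=\sgn(u)|u|^s$. The two terms of the factor $Y$ produce two shifts of the field, and since $\varphi$ is H\"older continuous, the two outcomes can be subtracted inside the power $s$. The result is a bound of the same shape as \eqref{rooted}, with the kernel replaced by a difference of two kernels. Away from the diagonal this difference tends to zero uniformly, while the scales near the diagonal contribute little, just as in \eqref{rooted}.

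\section{Mass of small balls}

In this section and the next, we fix two mollifiers $\theta$ and $\theta'$, possibly equal, and mark with a prime the objects built from $\theta'$. We also fix a Borel set $S$ with compact closure in $D$, and $r_0>0$ such that the closed $r_0$-neighbourhood $S_0$ of $S$ lies in $D$. Since $\gamma^2<2d$, we may choose $s\in(0,1)$ and $a$ with
\begin{equation}\label{exponents}
\frac{\gamma^2(1+s)}{2}<a<d,\qquad\text{and we set}\qquad\kappa=s\Big(a-\frac{\gamma^2(1+s)}{2}\Big)>0.
\end{equation}
Constants denoted by $C$ or $O(1)$ may depend on these choices and on $g,\sigma,\gamma$, but not on the points $x,y$ or the scales $\eps,\delta,\eta,r$.

We begin with the usual covariance estimate. The argument is that of \cite[Section 3]{B}, written for two mollifiers.

\begin{lemma}\label{L:cov}
For $x,y\in S$ and $\eps,\delta\in(0,r_0]$,
\begin{equation}\label{cov}
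\cov(h'_\delta(x),h_\eps(y))=-\log(|x-y|\vee\eps\vee\delta)+O(1).
\end{equation}
For each $\eta>0$, this covariance tends to $K(x,y)$ as $\eps,\delta\to0$, uniformly over $x,y\in S$ with $|x-y|\ge\eta$.
\end{lemma}

\begin{proof}
The covariance is the average of $K(z,w)$ under $\theta'_{x,\delta}(dz)\theta_{y,\eps}(dw)$, and in this average $|z-x|\le\delta$ and $|w-y|\le\eps$. The second claim follows, because $K$ is uniformly continuous on the compact set $\{(z,w)\in S_0^2:|z-w|\ge\eta/2\}$.

In proving \eqref{cov} we may ignore $g$, which is bounded on $S_0^2$, and assume by symmetry that $\delta\le\eps$. Put $m=|x-y|\vee\eps$. The lower bound follows from $|z-w|\le3m$. If $|x-y|\ge3\eps$, the upper bound follows from $|z-w|\ge m/3$. Otherwise $m<3\eps$, and $u=(z-y)/\eps$ satisfies $|u|<4$. By \eqref{theta} we then have, for each $z$,
\[
-\int\log|z-w|\,\theta_{y,\eps}(dw)=-\log\eps-\int\log|u-v|\,\theta(dv)\le-\log m+C.\qedhere
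\]
\end{proof}

Let $B_r(x)=\{y\in S:|y-x|\le r\}$. The next lemma bounds the contribution of scale $r$ to \eqref{rooted}. It expresses the well-known multifractal scaling of chaos \cite{RVreview}. We obtain it by inserting a tilt into H\"older's inequality, a common device for fractional moments of disordered systems (see for instance \cite{DGLT}).

\begin{lemma}[One scale]\label{L:ball}
For $0<\eps\le r\le r_0$,
\[
\int_S\E\Big[\big(r^{-\gamma^2}\mu_\eps(B_r(x))\big)^s\Big]\sigma(dx)\le Cr^\kappa.
\]
\end{lemma}

\begin{proof}
Fix $x\in S$ and write $B=B_r(x)$, $Z=\gamma h_r(x)$, $L=\gamma^2\log(1/r)$ and $t=1-s$. By \eqref{cov} with $\theta'=\theta$, we have $\var Z=L+O(1)$, and $\cov(Z,\gamma h_\eps(y))=L+O(1)$ for all $y\in B$. Hence $\E[e^{sZ}]\le Ce^{s^2L/2}$ and
\[
\E\big[e^{-tZ}\mu_\eps(B)\big]=\int_Be^{\frac{t^2}{2}\var Z-t\cov(Z,\gamma h_\eps(y))}\sigma(dy)\le C\sigma(B)\,e^{(t^2/2-t)L}.
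\]
Since $s+t=1$, H\"older's inequality gives
\[
\E\big[\mu_\eps(B)^s\big]\le\E\big[e^{-tZ}\mu_\eps(B)\big]^s\,\E\big[e^{sZ}\big]^t\le C\sigma(B)^se^{-stL/2}.
\]
After multiplication by $r^{-\gamma^2s}=e^{sL}$, the right hand side becomes $C\sigma(B)^sr^{-\gamma^2s(1+s)/2}$. It remains to integrate over $x$. By H\"older's inequality, the bound $\mathbf 1_{\{|x-y|\le r\}}\le r^a|x-y|^{-a}$ and \eqref{dim},
\[
\int_S\sigma(B_r(x))^s\,\sigma(dx)\le\sigma(S)^t\Big(\int_S\sigma(B_r(x))\,\sigma(dx)\Big)^s\le Cr^{as}.\qedhere
\]
\end{proof}

\section{Convergence and uniqueness}

Both the existence of the limit and its independence of the mollifier will come from the following statement.

\begin{prop}\label{P:cauchy}
$\E\big[|\mu_\eps(S)-\mu'_\delta(S)|^{1+s}\big]\to0$ as $\eps,\delta\to0$.
\end{prop}

We first prove the inequality described in Section 2, which does not involve the logarithmic form of the covariance. Let $X_1,X_2$ be jointly Gaussian, centred, measurable fields on $S$ with bounded variances. For $i,j\in\{1,2\}$ put
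\[
W_i(x)=e^{X_i(x)-\frac12\var X_i(x)},\qquad\nu_i(dx)=W_i(x)\sigma(dx),\qquad K_{ij}(x,y)=\cov(X_i(x),X_j(y)).
\]

\begin{lemma}[Comparison of two chaos measures]\label{L:compare}
With $\Delta_j=e^{K_{1j}}-e^{K_{2j}}$,
\begin{equation}\label{compare}
\E\big[|\nu_1(S)-\nu_2(S)|^{1+s}\big]\le2\sum_{j=1}^2\int_S\E\bigg[\Big(\int_S|\Delta_j(x,y)|\,\nu_j(dy)\Big)^s\bigg]\sigma(dx).
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi(u)=\sgn(u)|u|^s$ satisfies
\begin{equation}\label{holder}
|\varphi(u)-\varphi(v)|\le2|u-v|^s\qquad(u,v\in\R).
\end{equation}
This follows from subadditivity if $uv\ge0$, and from $|u|,|v|\le|u-v|$ otherwise.

Let $Y=\nu_1(S)-\nu_2(S)$. The variables $W_i(x)$ are bounded in $L^2(\P)$ uniformly in $x$. Thus $Y\in L^2(\P)$, and Fubini's theorem gives
\[
\E\big[|Y|^{1+s}\big]=\E[Y\varphi(Y)]=\int_S\Big(\E[W_1(x)\varphi(Y)]-\E[W_2(x)\varphi(Y)]\Big)\sigma(dx).
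\]
By \eqref{CM}, the weight $W_i(x)$ shifts the pair $(X_1,X_2)$ by $(K_{i1}(x,\cdot),K_{i2}(x,\cdot))$. Therefore $\E[W_i(x)\varphi(Y)]=\E[\varphi(Y_i(x))]$, where
\[
Y_i(x)=\int_Se^{K_{i1}(x,y)}\nu_1(dy)-\int_Se^{K_{i2}(x,y)}\nu_2(dy).
\]
Both expectations are now unweighted, so \eqref{holder} yields
\[
\E\big[|Y|^{1+s}\big]=\int_S\E\big[\varphi(Y_1(x))-\varphi(Y_2(x))\big]\sigma(dx)\le2\int_S\E\big[|Y_1(x)-Y_2(x)|^s\big]\sigma(dx).
\]
Finally,
\[
Y_1(x)-Y_2(x)=\int_S\Delta_1(x,y)\,\nu_1(dy)-\int_S\Delta_2(x,y)\,\nu_2(dy),
\]
and \eqref{compare} follows from the subadditivity of $u\mapsto u^s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:cauchy}]
Fix $\eta\in(0,r_0]$, let $\eps,\delta\le\eta$, and apply Lemma \ref{L:compare} to $X_1=\gamma h_\eps$ and $X_2=\gamma h'_\delta$. We assume no ordering between $\eps$ and $\delta$, so by symmetry it is enough to treat the term $j=1$. There $\nu_1=\mu_\eps$ on $S$, and
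\[
\Delta_1(x,y)=e^{\gamma^2\cov(h_\eps(x),h_\eps(y))}-e^{\gamma^2\cov(h'_\delta(x),h_\eps(y))}.
\]
Lemma \ref{L:cov}, applied to the pairs $(\theta,\theta)$ and $(\theta',\theta)$, shows that
\[
|\Delta_1(x,y)|\le C(|x-y|\vee\eps)^{-\gamma^2}\qquad(x,y\in S).
\]
It also shows that $|\Delta_1(x,y)|\le b_{\eps,\delta}$ when $|x-y|\ge\eta$, for numbers $b_{\eps,\delta}\ge0$ which tend to $0$ as $\eps,\delta\to0$ with $\eta$ fixed.

Let $R$ be the set of radii $2^{-n}\eta$, $n\ge0$, which are at least $\eps$. If $|x-y|<\eta$, there is an $r\in R$ with $r/2<|x-y|\vee\eps\le r$. Consequently, for every $x\in S$,
\[
\int_S|\Delta_1(x,y)|\,\mu_\eps(dy)\le b_{\eps,\delta}\,\mu_\eps(S)+C\sum_{r\in R}r^{-\gamma^2}\mu_\eps(B_r(x)).
\]
Raise this to the power $s$ and use subadditivity. Jensen's inequality gives $\E[\mu_\eps(S)^s]\le\sigma(S)^s$, and Lemma \ref{L:ball} applies to each $r\in R$. Hence
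\[
\int_S\E\bigg[\Big(\int_S|\Delta_1(x,y)|\,\mu_\eps(dy)\Big)^s\bigg]\sigma(dx)\le Cb_{\eps,\delta}^s+C\sum_{r\in R}r^\kappa\le Cb_{\eps,\delta}^s+C\eta^\kappa.
\]
Let $\eps,\delta\to0$, and then $\eta\to0$.
\end{proof}

\section{Weak convergence}

What is left is to assemble the limits into a measure. This is routine (compare the preliminaries of \cite{Aru}), and uses only Proposition \ref{P:cauchy} and the identity $\E\mu_\eps=\sigma$. We write $\nu(f)=\int f\,d\nu$.

\begin{proof}[Proof of Theorem \ref{T:main}]
For every bounded Borel function $f$ on $D$,
\begin{equation}\label{cauchyf}
\E|\mu_\eps(f)-\mu'_\delta(f)|\to0\qquad\text{as }\eps,\delta\to0.
\end{equation}
Indeed, Proposition \ref{P:cauchy} gives this for linear combinations of indicators of Borel sets with compact closure in $D$. These are dense in $L^1(\sigma)$, and the left hand side of \eqref{cauchyf} is a seminorm in $f$ bounded by $2\sigma(|f|)$.

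Regard $\sigma$ and $\mu_\eps$ as measures on the one-point compactification $\hat D$ of $D$, which is compact and metrisable. Choose a sequence $(f_n)_{n\ge1}$ dense in the unit ball of $C(\hat D)$, with $f_1=1$, and for finite measures $\nu,\nu'$ on $\hat D$ set
\[
\varrho(\nu,\nu')=\sum_{n\ge1}2^{-n}|\nu(f_n)-\nu'(f_n)|.
\]
Along a $\varrho$-Cauchy sequence the total masses are bounded, so the integral of every $f\in C(\hat D)$ converges. It follows that the separable metric $\varrho$ induces weak convergence and, by the Riesz representation theorem, is complete.

By \eqref{cauchyf} and dominated convergence, $\E\varrho(\mu_\eps,\mu'_\delta)\to0$. Taking $\theta'=\theta$, we see that $\mu_\eps$ is Cauchy in probability, and so converges in probability to a random finite measure $\mu$ on $\hat D$. Taking $\theta'$ arbitrary, we see that every mollifier gives the same $\mu$ almost surely.

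For $f\in C(\hat D)$, we have $\mu_\eps(f)\to\mu(f)$ in probability, and hence in $L^1(\P)$ by \eqref{cauchyf}. Thus $\E\mu(f)=\sigma(f)$ for all such $f$, so the measures $\E\mu$ and $\sigma$ coincide. In particular $\mu$ is almost surely carried by $D$. For finite measures carried by the open set $D$, weak convergence on $\hat D$ and on $D$ are equivalent by the portmanteau theorem. This proves (ii).

If $S\subset D$ is any Borel set and $f\in C(\hat D)$, then $\E\mu_\eps=\E\mu=\sigma$ gives
\[
\E|\mu_\eps(S)-\mu(S)|\le\E|\mu_\eps(f)-\mu(f)|+2\sigma(|\mathbf 1_S-f|).
\]
The first term on the right tends to $0$, and the second is as small as we wish because $C(\hat D)$ is dense in $L^1(\sigma)$. This proves (i).

Finally, if $1<p<\min(2,2d/\gamma^2)$, then $s=p-1$ is allowed in \eqref{exponents}. When $S$ has compact closure in $D$, Proposition \ref{P:cauchy} shows that $\mu_\eps(S)$ is Cauchy in $L^p(\P)$, and by (i) its limit is $\mu(S)$.
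\end{proof}

\end{document}
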